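\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introglobal}{Theorem \ref{thm:global}}
\newtheorem*{introlocal}{Theorem \ref{thm:local}}
\newtheorem*{introspheres}{Theorem \ref{thm:spheres}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\pml}{\mathcal{PML}}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

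\title[Topological rigidity of the limit set]{Topological rigidity of the limit set of non-orientable mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mapping class group of a closed non-orientable surface of genus at least $5$ is the full homeomorphism group of its limit set in the Thurston boundary. In genus at least $7$ the rigidity is local: any homeomorphism between open subsets of the limit set is locally a mapping class on a dense open set. In particular, two filling uniquely ergodic points have homeomorphic pointed neighbourhoods only if they lie in the same orbit. The proofs rest on a computation of the top \v{C}ech cohomology of the limit set, which has a basis carried by a canonical family of spheres.
\end{abstract}
\maketitle

\section{Introduction}

The mapping class group $\mcg(N_g)$ of the closed non-orientable surface of genus $g$ acts on the sphere $\pml(N_g)$ of projective measured laminations much as a Kleinian group of infinite covolume acts on the Riemann sphere. This comparison is due to Gendulphe \cite{Gen}. Its central object is the compact set $\Lambda = \pml^+(N_g)$ of laminations without a one-sided closed leaf, about which the following is known.

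\begin{itemize}
\item The complement of $\Lambda$ is open, dense, and of full measure, by work of Scharlemann \cite{Sch} and Danthony--Nogueira \cite{DN}.
\item The limit set of $\mcg(N_g)$ is contained in $\Lambda$, and contains its uniquely ergodic points, by work of Khan \cite{Khan}.
\item For $g \geq 4$, the limit set equals $\Lambda$, and is the only minimal set of the action, by work of Erlandsson, Gendulphe, Pasquinelli and Souto \cite{EGPS}.
\end{itemize}

These results determine the limit set from the group. We show that the group can in turn be recovered from the limit set, regarded as an abstract topological space.

\begin{introglobal}
For $g \geq 5$, every homeomorphism of $\Lambda$ is induced by a unique mapping class. That is, $\operatorname{Homeo}(\Lambda) = \mcg(N_g)$.
\end{introglobal}

The homeomorphism is not assumed to be equivariant, to have any regularity, or to extend to $\pml(N_g)$. There is no such theorem for orientable surfaces, where the limit set is a sphere, or for $N_3$, where $\Lambda$ is a circle.

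Our second theorem says that the group is already visible in an arbitrarily small piece of $\Lambda$. Let $\cU \subset \Lambda$ be the dense $G_\delta$ set of filling uniquely ergodic laminations.

\begin{introlocal}
Let $g \geq 7$, and let $h \colon U \to V$ be a homeomorphism between open subsets of $\Lambda$. If $x$ and $h(x)$ both lie in $\cU$, then $h$ agrees with a mapping class on a neighbourhood of $x$. In particular, $h$ is locally a mapping class on a dense open subset of $U$.
\end{introlocal}

Thus the germ of $\Lambda$ at a point of $\cU$, up to homeomorphism, is a complete invariant of the orbit of that point within $\cU$. Although every orbit in $\Lambda$ is dense, the space has continuum many local topological types.

Both theorems come from a description of the cohomology of $\Lambda$. Put $k = 1$ if $g$ is odd and $k = 2$ if $g$ is even. An \emph{orienting system} is a set $\sigma$ of $k$ disjoint one-sided curves with orientable complement. The laminations in that complement form a sphere $\Sigma_\sigma \subset \Lambda$ of dimension $3g-7-k$.

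\begin{introspheres}
For $g \geq 5$, the group $\check H^{3g-7-k}(\Lambda; \ZZ/2)$ has a basis $\{\zeta_\sigma\}$, indexed by the orienting systems, with the following property: $\zeta_\sigma$ has non-zero restriction to a compact set $K \subset \Lambda$ if and only if $K$ contains $\Sigma_\sigma$.
\end{introspheres}

It follows that homeomorphisms permute the spheres $\Sigma_\sigma$. From the way these spheres meet, we read off which points of $\Lambda$ are curves and which pairs of curves are disjoint. We do not know whether the global theorem has an analogue in genus $4$, or whether the local one holds in genus $5$ and $6$.

\subsection*{Rigidity of limit sets}
A Kleinian limit set that is a circle or a Sierpi\'nski carpet has a very large homeomorphism group, and rigidity theorems for such sets need a hypothesis like quasisymmetry \cite{BKM}. Purely topological rigidity is rarer. It holds for the Apollonian gasket \cite{LLMM}, and for the boundaries of certain hyperbolic groups built for the purpose by Kapovich and Kleiner \cite{KK}. The strategy of recognizing a family of embedded spheres, and then using their intersection pattern, comes from these works. The circles of the gasket are recognized by their complementary discs, and the odd genus case of Theorem \ref{thm:spheres} is of the same nature. In even genus the complement of $\Lambda$ is connected, and the spheres are detected by linking instead.

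\subsection*{Rigidity of spaces of laminations}
Since Ivanov's theorem on the curve complex \cite{Iva}, mapping class groups of orientable surfaces have been identified with the symmetries of several spaces of laminations. These include unmeasured laminations \cite{Pap, Ohs}, geodesic laminations with the Thurston topology \cite{CPP}, and $\pml$ equipped with the relation of disjointness \cite{OP}. In each case disjointness is either part of the data, or is recorded by the failure of the Hausdorff property. We follow these papers in reducing to a curve complex, in our case through a theorem of Irmak and Paris \cite{IP}. The difference is that $\Lambda$ is compact and metrizable, so that disjointness has to be found by algebraic topology. The main outside input for this is a connectivity theorem of Wahl \cite{Wahl}.

\subsection*{Organization of the paper}
Section \ref{sec:background} fixes conventions and states the results we quote. Section \ref{sec:complement} studies the connectivity of the complement of $\Lambda$, and Section \ref{sec:spheres} deduces Theorem \ref{thm:spheres}. Theorem \ref{thm:global} is proved in Section \ref{sec:global}, and Theorem \ref{thm:local} in Section \ref{sec:local}.

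\section{Background}
\label{sec:background}

Throughout, $N = N_g$ with $g \geq 5$, and $N$ carries a fixed hyperbolic metric with length function $\ell$. Homology and cohomology have coefficients in $\ZZ/2$.

\subsection{Curves and laminations}
\label{sec:curves}
A \emph{curve} in a compact surface is an isotopy class of simple closed curves that bounds neither a disc nor a M\"obius band, and is not peripheral. We write $F \setminus \mu$ for the compact surface obtained by cutting $F$ along $\mu$. Cutting along a one-sided curve never disconnects a surface, and any homeomorphism of the cut surface can be isotoped so that it descends to the original one.

Let $w \in H_1(N)$ be dual to the first Stiefel--Whitney class, so that $w \cdot c = c \cdot c$ for all $c$, and $w \cdot w = g \bmod 2$. Suppose that a collection of disjoint curves, or of loops meeting at one point, has connected complement and spans $E \subset H_1(N)$. Then the homology of the complement maps onto $E^\perp$. Hence the complement is orientable if and only if $w \in E$.

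The space $\pml(N)$ is a sphere of dimension $D = 3g-7$ \cite{Hat}. We regard measured laminations as geodesic currents. The intersection form $i$ is then continuous, and $i(x,y) = 0$ exactly when no leaf of $x$ crosses a leaf of $y$. In that case $x + y$ is again a measured lamination. In particular $i(a,a) = 0$ for a one-sided curve $a$. We set
\[
Z(x) = \{ y \in \pml(N) : i(x,y) = 0 \},
\]
and we normalize projective laminations to have length $1$ when a representative is needed. For a one-sided curve $a$, the set $B_a \subset \pml(N)$ of laminations having $a$ as a leaf is open \cite{Sch, DN}. The union of the $B_a$ is $\Omega = \pml(N) \smallsetminus \Lambda$.

For a compact connected surface $F$ with $\chi(F) < 0$, let $\Lambda(F)$ be the space of projective measured laminations in its interior that have no one-sided closed leaf. We call $F$ \emph{exceptional} if it is a pair of pants, or is non-orientable with $\chi(F) = -1$. On an exceptional surface with boundary every measured lamination is a weighted multicurve, and the one-holed Klein bottle contains exactly one two-sided curve \cite{Sch, EGPS}. If $F$ is not exceptional, then $\Lambda(F)$ contains a circle, as one sees by cutting along one-sided curves until the surface is orientable.

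\begin{theorem}[Theorem 1.1 and Section 2 of \cite{EGPS}]
\label{thm:minimal}
If $F$ is not exceptional, then $\mcg(F)$ contains pseudo-Anosov elements and acts minimally on $\Lambda(F)$.
\end{theorem}

A pseudo-Anosov map has no periodic curve, so the orbit of any curve under it fills the surface.

\begin{definition}[Handle curve]
A handle curve of $F$ is a curve in the interior of an embedded one-holed torus in $F$.
\end{definition}

By the classification of surfaces, a curve of $N$ is a handle curve exactly when it is two-sided and has connected non-orientable complement. Likewise, any two handle curves of a non-orientable surface differ by a homeomorphism that fixes the boundary. By Theorem \ref{thm:minimal}, if a non-exceptional surface $F$ contains a handle curve, then its handle curves fill $F$ and are dense in $\Lambda(F)$.

\subsection{Complexes of arcs and curves}
Let $F$ be a compact connected non-orientable surface of genus $n$. If $F$ has boundary, fix a point of $\partial F$. Let $X(F)$ be the simplicial complex whose vertices are the isotopy classes of one-sided simple loops based at this point. A set of loops spans a simplex if they are disjoint away from the basepoint, and cutting along them leaves a connected non-orientable surface.

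\begin{theorem}[Section 3 of \cite{Wahl}]
\label{thm:wahl}
The complex $X(F)$ is $(n-3)$-connected.
\end{theorem}

Let $\cT(F)$ be the graph whose vertices are the two-sided curves of $F$, with edges joining disjoint curves.

\begin{theorem}[Irmak--Paris \cite{IP}]
\label{thm:ip}
If $n \geq 5$, with any number of boundary components, then every automorphism of $\cT(F)$ is induced by a homeomorphism of $F$, which is unique up to isotopy.
\end{theorem}

We also need generators. Mapping class groups of compact surfaces are finitely generated \cite{FM, Kor}, and hence so are stabilizers of curves in $\mcg(N)$.

\begin{theorem}[Chillingworth's generators, see \cite{Stu}]
\label{thm:generators}
There is a chain $a_1, \dots, a_{g-1}$ of two-sided curves in $N$, with consecutive curves meeting once and the others disjoint, such that $\mcg(N)$ is generated by the Dehn twists about the $a_i$, a Dehn twist fixing every $a_i$ with $i \neq 4$, and a crosscap slide fixing every $a_i$ with $i \geq 3$.
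\end{theorem}

\subsection*{List of notation}
\begin{itemize}
\item[] $D$, $k$: The number $3g-7$, and the element of $\{1,2\}$ congruent to $g$ modulo $2$.
\item[] $\Lambda$, $\Omega$: The limit set $\Lambda(N)$, and its complement in $\pml(N)$.
\item[] $\cU$: The set of $x \in \Lambda$ with $Z(x) = \{x\}$, i.e.\ the filling uniquely ergodic laminations.
\item[] $S_\sigma$: The orientable surface $N \setminus \sigma$ cut out by an orienting system $\sigma$. It has genus $(g-k)/2 \geq 2$ and $k$ boundary components.
\item[] $\Sigma_\sigma$: The sphere $\pml(S_\sigma) = \{x \in \Lambda : i(x, \sigma) = 0\}$, of dimension $D-k$. We call these the \emph{standard spheres}.
\item[] $T_\alpha$: A Dehn twist about the two-sided curve $\alpha$.
\end{itemize}

\section{The complement of the limit set}
\label{sec:complement}

Let $\cO$ be the simplicial complex whose simplices are the sets of pairwise disjoint one-sided curves of $N$. An orienting system is a maximal simplex of $\cO$, of dimension $k-1$. Let $\cO_0$ be the subcomplex obtained by deleting the interiors of all these simplices. So we delete some isolated vertices if $g$ is odd, and some edges lying in no triangle if $g$ is even. The goal of this section is the following statement.

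\begin{proposition}
\label{prop:connectivity}
The complex $\cO_0$ is connected. If $g$ is even, it is simply connected.
\end{proposition}

We first explain how $\cO$ relates to the limit set. Reading barycentric coordinates as weights defines a continuous map $\cO \to \Omega$.

\begin{lemma}
\label{lem:nerve}
The map $\cO \to \Omega$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
For a finite set $\tau$ of one-sided curves, $\bigcap_{a \in \tau} B_a$ is non-empty exactly when $\tau$ is a simplex. In that case it is contracted by the homotopy $(y,t) \mapsto (1-t) y + t \sum_{a \in \tau} a$. By the nerve theorem, a partition of unity subordinate to $\{B_a\}$ gives a homotopy equivalence $\Omega \to \cO$. The composition $\cO \to \Omega \to \cO$ sends each simplex into itself, and so is homotopic to the identity.
\end{proof}

For a compact connected non-orientable surface $F$, let $G(F)$ be the graph whose vertices are the one-sided curves with non-orientable complement, with edges joining disjoint curves. For a vertex $v$ of $X(F)$, let $\bar v$ be the curve obtained by forgetting the basepoint. It is a vertex of $G(F)$, and every vertex arises in this way.

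\begin{lemma}
\label{lem:graph}
If $F$ has genus at least $3$, then $G(F)$ is connected.
\end{lemma}
\begin{proof}
After removing a disc, we may assume that $F$ has boundary. The complex $X(F)$ is connected by Theorem \ref{thm:wahl}. If $uv$ is an edge of it, then $F \setminus (u \cup v)$ contains a one-sided curve $c$. This curve is disjoint from the one-sided curves $\bar u$ and $\bar v$, so it is a vertex of $G(F)$ adjacent to both.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:connectivity}]
If $g$ is odd, the $1$-skeleton of $\cO_0$ is $G(N)$, and Lemma \ref{lem:graph} applies. Suppose that $g$ is even, so that $g \geq 6$ and every one-sided curve has non-orientable complement. Any three disjoint one-sided curves span a triangle of $\cO_0$, a fact we use repeatedly.

Let $N^\circ$ be $N$ with an open disc removed, and let $X = X(N^\circ)$. We construct a map $\psi$ from the $2$-skeleton of $X$ to $\cO_0$ that is onto on vertices and on fundamental groups. This suffices, since $X$ is simply connected.

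\emph{Vertices and edges.} Put $\psi(v) = \bar v$. For an edge $e = uv$, the surface $F_e = N^\circ \setminus (u \cup v)$ is non-orientable, has Euler characteristic $3-g$, and has at most two boundary components. Its genus is therefore at least $g - 3 \geq 3$. Choose a vertex $c$ of $G(F_e)$, and let $\psi(e)$ be the path $\bar u, c, \bar v$. This path lies in $\cO_0$ because $F_e \setminus c$ is non-orientable. Two adjacent vertices of $G(F_e)$ span a triangle with $\bar u$, and another with $\bar v$. By Lemma \ref{lem:graph}, the homotopy class of $\psi(e)$ relative to its endpoints does not depend on $c$.

\emph{Triangles.} Let $v_1 v_2 v_3$ be a triangle of $X$, and let $E \subset H_1(N)$ be the $3$-dimensional space spanned by its vertices. The cut surface is non-orientable, so exactly half of the classes in $E^\perp$ have odd self-intersection. There are $2^{g-4} \geq 4$ such classes, and we choose one that differs from the three classes $w + [v_i]$. Represent it by an embedded $1$-manifold in the cut surface, and band the components together to get a single one-sided curve $c$.

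For $i \neq j$, the classes of even self-intersection in the span of $[v_i]$, $[v_j]$ and $[c]$ are
\[
0, \qquad [v_i] + [v_j], \qquad [c] + [v_i], \qquad [c] + [v_j].
\]
None of them is $w$, and $w \cdot w = 0$, so $w$ is not in this span. Hence $c$ is a vertex of $G(F_e)$ for each of the three edges $e$. Using $c$ for all three edges shows that the image of the boundary of the triangle is null-homotopic. So $\psi$ extends over the $2$-skeleton.

\emph{Surjectivity on fundamental groups.} Let $b_0, b_1, \dots, b_m = b_0$ be an edge loop in $\cO_0$, and realize its curves in $N^\circ$. For each $j$ modulo $m$, the surface $N^\circ \setminus (b_j \cup b_{j+1})$ is non-orientable of even genus. Choose a one-sided simple loop $u_j$ in it, based at the basepoint of $N^\circ$. Since the genus is even, cutting along $u_j$ leaves it non-orientable.

Both $u_{j-1}$ and $u_j$ are then vertices of $X(N^\circ \setminus b_j)$, and we join them by a path in this connected complex. This is also a path in $X$, and for each of its edges $e$, the curve $b_j$ is a vertex of $G(F_e)$. Using $c = b_j$ on every edge, we see that the image of the path under $\psi$ is homotopic to the path $\bar u_{j-1}, b_j, \bar u_j$. Concatenating over $j$ gives a loop in $X$ whose image is homotopic to
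\[
b_0, \bar u_0, b_1, \bar u_1, \dots, \bar u_{m-1}, b_m.
\]
Since $b_j$, $\bar u_j$ and $b_{j+1}$ span a triangle, this is homotopic to the loop we started with.
\end{proof}

\section{Spheres in the limit set}
\label{sec:spheres}

\begin{theorem}
\label{thm:spheres}
The group $\check H^{D-k}(\Lambda)$ has a basis $\{\zeta_\sigma\}$, indexed by the orienting systems, such that $\zeta_\sigma$ has non-zero restriction to a compact set $K \subset \Lambda$ if and only if $K \supset \Sigma_\sigma$.
\end{theorem}

\textit{Outline of proof.} By Alexander duality, we can work with cycles in $\Omega$. Proposition \ref{prop:connectivity} gives one cycle for each $\sigma$, and this cycle links $\Sigma_\sigma$. A pseudo-Anosov map of $S_\sigma$ fixes its homology class, while shrinking it towards a simplex that meets $\Lambda$ in a single point. Any subset of $\Lambda$ linking the cycle must contain that point.

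\begin{proof}
By Proposition \ref{prop:connectivity}, the reduced homology of $\cO_0$ vanishes in degrees at most $k-1$. So the map $\widetilde H_{k-1}(\cO) \to H_{k-1}(\cO, \cO_0)$ is an isomorphism. By Lemma \ref{lem:nerve}, the group $\widetilde H_{k-1}(\Omega)$ has a basis $\{z_\sigma\}$, where $z_\sigma$ is the class of any reduced cycle that is the sum of the simplex $\sigma$ and a chain in $\cO_0$. This basis is canonical, so $\phi_* z_\sigma = z_{\phi \sigma}$ for every mapping class $\phi$.

Alexander duality gives isomorphisms
\[
\check H^{D-k}(K) \cong \widetilde H_{k-1}(\pml(N) \smallsetminus K)
\]
for compact sets $K \subset \Lambda$, which are natural under inclusions. Let $\zeta_\sigma$ correspond to $z_\sigma$. We must show that $z_\sigma$ is non-zero in the complement of $K$ exactly when $K \supset \Sigma_\sigma$.

\emph{The class $z_\sigma$ is non-zero in the complement of $\Sigma_\sigma$.} Let $J$ be the closed set of laminations that do not cross $\sigma$. It is the join of the simplex $\sigma$ with $\Sigma_\sigma$.

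If $\sigma = \{a\}$, then $B_a = J \smallsetminus \Sigma_\sigma$ is both open and closed in the complement of $\Sigma_\sigma$. It contains $a$ and no vertex of $\cO_0$, so $z_\sigma$ is non-zero there.

If $\sigma = \{a,b\}$, let $s$ and $t$ denote the weights of $a$ and $b$. These are continuous on $J$, and vanish together only on $\Sigma_\sigma$. Define a map $\pml(N) \smallsetminus \Sigma_\sigma \to \RR/\ZZ$ to be $s/(s+t)$ on $J \smallsetminus \Sigma_\sigma$, and to be $0$ outside the open set $B_a \cap B_b$. These two relatively closed sets cover the domain, and the definitions agree on the overlap, so the map is continuous. It sends $\cO_0$ to $0$, and wraps the edge $\sigma$ once around the circle. So $z_\sigma$ is non-zero in this case too.

It follows that $z_\sigma$ is non-zero in the complement of any $K$ containing $\Sigma_\sigma$.

\emph{The class $z_\sigma$ vanishes in the complement of any other $K$.} Suppose that $K \not\supset \Sigma_\sigma$. Attracting laminations of pseudo-Anosov maps are dense in $\pml(S_\sigma)$, so some such lamination $x$ lies outside $K$. Let $\phi \in \mcg(N)$ be induced by the corresponding map of $S_\sigma$. Then $\phi \sigma = \sigma$, and $\phi x = \lambda x$ with $\lambda > 1$.

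Since $x$ fills $S_\sigma$ and is uniquely ergodic, $Z(x)$ is the simplex spanned by $x$ and the curves of $\sigma$. This simplex meets $\Lambda$ only in $x$, and so it is disjoint from $K$. Being an embedded simplex, it has a neighbourhood $W \subset \pml(N) \smallsetminus K$ whose inclusion into $\pml(N) \smallsetminus K$ is null-homotopic.

Represent $z_\sigma$ by a cycle in a finite subcomplex $C \subset \cO$. Each $y \in C$ is a multicurve of total weight $1$, so $\ell(\phi^n y)$ is at least the systole of $N$. Therefore
\[
\frac{i(\phi^n y, x)}{\ell(\phi^n y)} = \frac{\lambda^{-n}\, i(y,x)}{\ell(\phi^n y)} \longrightarrow 0
\]
uniformly on $C$. By compactness of $\pml(N)$, we have $\phi^n C \subset W$ for large $n$. Hence $z_\sigma = \phi^n_* z_\sigma$ vanishes in the complement of $K$.
\end{proof}

\begin{corollary}
\label{cor:permute}
A homeomorphism $h \colon U \to V$ between open subsets of $\Lambda$ takes every standard sphere contained in $U$ onto a standard sphere.
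\end{corollary}
\begin{proof}
Let $\Sigma_\sigma \subset U$. By Theorem \ref{thm:spheres}, the class $\zeta_\sigma$ vanishes on $\Lambda \smallsetminus U$. It therefore comes from a compactly supported class in $H^{D-k}_c(U)$, whose restriction to $\Sigma_\sigma$ is non-zero. Transport this class to $V$ by $h$, and extend it by zero to $\Lambda$. The result has non-zero restriction to $h(\Sigma_\sigma)$, and hence so does some basis element $\zeta_\tau$. By Theorem \ref{thm:spheres} again, $\Sigma_\tau \subset h(\Sigma_\sigma)$. These are spheres of the same dimension, so they are equal by invariance of domain.
\end{proof}

\begin{remark}
The complex $\cO$ has dimension $g-1$, so duality also shows that the reduced \v{C}ech cohomology of $\Lambda$ vanishes in degrees at most $2g-8$. In particular $\Lambda$ is connected. For even $g$ the set $\Omega$ is connected, so in both parities $D-k$ is the top degree in which $\Lambda$ has cohomology.
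\end{remark}

\section{Global rigidity}
\label{sec:global}

\begin{theorem}
\label{thm:global}
For $g \geq 5$, every homeomorphism of $\Lambda$ is induced by a unique mapping class.
\end{theorem}

To prove this, we describe the graph $\cT(N)$ using only the topology of $\Lambda$ and its standard spheres.

\begin{definition}[Flats]
\label{def:flats}
A flat is a non-empty intersection of one or more standard spheres. We derive three further objects from the flats.
\begin{enumerate}[(i)]
\item $\cV$ is the set of points $c \in \Lambda$ such that $\{c\}$ is a flat.
\item For $c \in \cV$, the set $L(c)$ is the closure of the set of points $c'$ such that some flat is an arc with endpoints $c$ and $c'$.
\item If $x \in \Lambda$ lies in some $L(c)$, then $M(x)$ is the intersection of all the sets $L(c)$ that contain $x$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:flats}
\leavevmode
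\begin{enumerate}[(a)]
\item A flat that contains no circle is the simplex spanned by a set of disjoint two-sided curves.
\item Let $\mu$ be a non-empty two-sided multicurve disjoint from an orienting system $\sigma$. Suppose that each component of $N \setminus \mu$ contains a curve of $\sigma$ and has Euler characteristic at most $-2$. Then the simplex spanned by $\mu$ is a flat.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A flat consists of the laminations in some $S_\sigma$ that do not cross a certain family of closed geodesics of $N$. Suppose that it contains two crossing curves, or a lamination with a minimal component that is not a curve. Then the two curves, or the component, fill a subsurface $Y \subset S_\sigma$ that is not a pair of pants. No geodesic of the family enters the interior of $Y$. So the flat contains $\pml(Y)$, and hence a circle. In the remaining case, the flat is the simplex spanned by the curves it contains.

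(b) By Theorem \ref{thm:minimal}, there is a mapping class $\phi$ that fixes $\mu$ and is pseudo-Anosov on each component of $N \setminus \mu$. The systems $\phi^n \sigma$, for $n \in \ZZ$, together fill each component. So $\bigcap_n \Sigma_{\phi^n \sigma}$ is the simplex spanned by $\mu$.
\end{proof}

\begin{lemma}
\label{lem:links}
The set $\cV$ consists of two-sided curves, and contains all handle curves. Each of its non-separating elements is a handle curve. For $c \in \cV$, every component $F$ of $N \setminus c$ is non-exceptional, and
\[
L(c) = \bigcup_F \Lambda(F).
\]
\end{lemma}
\begin{proof}
Points of $\cV$ are two-sided curves by Lemma \ref{lem:flats}(a). A non-separating curve in some $S_\sigma$ is a handle curve, and lies in $\cV$ by Lemma \ref{lem:flats}(b). Handle curves form a single orbit, so the first two assertions follow.

Now let $c \in \cV$, and choose $\sigma$ with $c \in \Sigma_\sigma$. We claim that each component $F$ of $N \setminus c$ contains a curve of $\sigma$, and that $F \setminus \sigma$ has positive genus. If $c$ is non-separating, this holds because $S_\sigma$ has genus at least $2$. Suppose that $c$ separates. If a side $F$ were orientable, then every orienting system disjoint from $c$ would miss $F$, and every standard sphere through $c$ would contain $\pml(F)$. This contradicts $c \in \cV$. So both sides are non-orientable, and each contains exactly one curve of $\sigma$. As $F$ is not a M\"obius band, $F \setminus \sigma$ has positive genus. This proves the claim, which implies that $\chi(F) \leq -2$.

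Let $\beta$ be a handle curve in $F \setminus \sigma$. By Lemma \ref{lem:flats}(b), the segment from $c$ to $\beta$ is a flat. Applying homeomorphisms supported in $F$, we get the same conclusion for every handle curve $\beta$ of $F$. These curves are dense in $\Lambda(F)$, so $\Lambda(F) \subset L(c)$. The opposite inclusion follows from Lemma \ref{lem:flats}(a).
\end{proof}

Some two-sided curves are not in $\cV$, and when $g$ is even, some lie in no standard sphere at all. The next lemma recognizes all of them.

\begin{lemma}
\label{lem:curves}
A point $x \in \Lambda$ is a curve if and only if $M(x)$ is defined, contains no circle, and contains no arc with $x$ in its interior.
\end{lemma}
\begin{proof}
Suppose that $M(x)$ is defined and that $x$ is not a curve. If some minimal component of $x$ is not a curve, it fills a non-exceptional subsurface $Y$. By Lemma \ref{lem:links}, every $L(c)$ that contains $x$ contains $\Lambda(Y)$, so $M(x)$ contains a circle. Otherwise $x$ is a multicurve with at least two components. Then $M(x)$ contains the simplex that they span, and so contains an arc with $x$ in its interior.

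Now suppose that $x$ is a curve. Every handle curve $\beta$ in a component of $N \setminus x$ belongs to $\cV$ and satisfies $x \in L(\beta)$. So $M(x)$ is defined, and its points cross no such $\beta$. Each component of $N \setminus x$ is filled by its handle curves, unless it is a one-holed Klein bottle. At most one component is a Klein bottle, because $g \geq 5$. If there is none, then $M(x) = \{x\}$. If there is one, then $M(x)$ lies in the segment from $x$ to the unique two-sided curve of the Klein bottle. In both cases the stated conditions hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $h$ be a homeomorphism of $\Lambda$. By Corollary \ref{cor:permute}, it permutes the standard spheres, and so it respects all the objects of Definition \ref{def:flats}. By Lemma \ref{lem:curves}, it permutes the two-sided curves.

Let $e$ and $e'$ be distinct disjoint two-sided curves, and let $F$ be the component of $N \setminus e$ that contains $e'$. If $F$ is a one-holed Klein bottle, then $e'$ is non-separating, and we exchange the roles of $e$ and $e'$. So we may assume that $F$ is not a Klein bottle. Then $e'$ is a limit of handle curves $\beta_n$ of $F$. Since $e \in L(\beta_n)$, we have $h(e) \in L(h(\beta_n))$, and therefore $i(h(e), h(\beta_n)) = 0$. Passing to the limit gives $i(h(e), h(e')) = 0$.

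The same argument applies to $h^{-1}$, so $h$ induces an automorphism of $\cT(N)$. By Theorem \ref{thm:ip}, there is a unique mapping class that agrees with $h$ on the two-sided curves. These are dense in $\Lambda$, so the two maps agree everywhere.
\end{proof}

\section{Local rigidity}
\label{sec:local}

In this section we assume that $g \geq 7$.

\begin{theorem}
\label{thm:local}
Let $h \colon U \to V$ be a homeomorphism between open subsets of $\Lambda$. If $x$ and $h(x)$ both lie in $\cU$, then $h$ agrees with a mapping class on a neighbourhood of $x$. In particular, $h$ is locally a mapping class on a dense open subset of $U$.
\end{theorem}

\begin{definition}[Pairs and triples]
A pair, respectively a triple, is a set of two, respectively three, disjoint two-sided curves whose complement in $N$ is connected and non-orientable. The graph $\cP$ has the pairs as vertices, and two pairs are adjacent if their union is a triple.
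\end{definition}

The curves in a pair are handle curves, every handle curve belongs to a pair, and $\mcg(N)$ acts transitively on ordered pairs.

\medskip
\textit{Outline of proof.} We attach to each pair near $x$ a mapping class, which agrees with $h$ on the two-sided curves that miss either member of the pair. Adjacent pairs receive the same mapping class. Since pairs near $x$ can be joined in $\cP$ without straying from $x$, only one mapping class occurs.

\medskip
We say that $y'$ is \emph{within $r$ steps} of $y$ if there are $y = y_0, \dots, y_r = y'$ in $\pml(N)$ with $i(y_j, y_{j+1}) = 0$ for all $j$.

\begin{lemma}
\label{lem:steps}
Let $x \in \cU$ and $y_n \to x$. If $i(y_n, y_n') \to 0$, then $y_n' \to x$. The same conclusion holds if each $y_n'$ is within $r$ steps of $y_n$, for a fixed $r$.
\end{lemma}
\begin{proof}
In the first case, every limit point of $y_n'$ lies in $Z(x) = \{x\}$. The second case follows by induction on $r$.
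\end{proof}

\begin{lemma}
\label{lem:pairs}
The graph $\cP$ is connected.
\end{lemma}
\begin{proof}
Take the chain of Theorem \ref{thm:generators}, and let $R$ be a regular neighbourhood of $a_1 \cup \dots \cup a_6$. It is an orientable surface of genus $3$ with one boundary component, and its complement is non-orientable. Every cut system of $R$ is a triple. By Hatcher and Thurston \cite{HT}, any two cut systems are joined by moves that change one curve at a time. Hence the pairs contained in $R$ all lie in one component of $\cP$. Each generator in Theorem \ref{thm:generators} fixes one of the pairs $\{a_3, a_5\}$ and $\{a_2, a_4\}$. So this component is invariant under $\mcg(N)$, which is transitive on vertices.
\end{proof}

\begin{lemma}
\label{lem:localpaths}
Let $x \in \cU$, and let $W$ be a neighbourhood of $x$ in $\pml(N)$. There is a neighbourhood $W'$ of $x$ such that any two pairs, each having a curve in $W'$, are joined by a path in $\cP$ all of whose curves lie in $W$.
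\end{lemma}
\begin{proof}
Call a sequence of curves a \emph{walk} if consecutive curves meet at most once.

\emph{Walks are shadowed by paths in $\cP$.} We show that there is a constant $r$ with the following property. If $c_0, \dots, c_m$ is a walk with $m \geq 1$, and $p \ni c_0$ and $q \ni c_m$ are pairs, then $p$ and $q$ are joined by a path all of whose curves are within $r$ steps of the walk.

Fix a pair $p_0$, and a finite set $C$ of representatives for the orbits of curves which contains a curve of $p_0$. Write $c_j = \phi_j e_j$ with $e_j \in C$, choosing $\phi_0 p_0 = p$ and $\phi_m p_0 = q$. There are finitely many orbits of ordered couples of curves that meet at most once. Hence
\[
\phi_j^{-1} \phi_{j+1} \in \Stab(e_j) \, t_j \, \Stab(e_{j+1}),
\]
where $t_j$ lies in a fixed finite set. The stabilizers are finitely generated. So we can pass from $\phi_0$ to $\phi_m$ by right multiplications by elements of a fixed finite set $A$, in such a way that each intermediate element $\phi$ takes some curve of $C$ to some $c_j$. For each $s \in A$, fix a path from $p_0$ to $s p_0$ using Lemma \ref{lem:pairs}, and join $\phi p_0$ to $\phi s p_0$ by its translate. The curve graph is connected, so we may choose $r$ such that the finitely many curves on the fixed paths are within $r$ steps of every curve of $C$. This $r$ has the required property.

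\emph{Curves near $x$ are joined by walks near $x$.} We use the usual surgery argument, as in \cite{Hem}. Let $\alpha$ and $c$ be simple closed geodesics with $n = i(c, \alpha) \geq 2$. Join a component of $\alpha \smallsetminus c$ to an arc of $c$ with the same endpoints. The resulting simple loop is made of two geodesic arcs, so it is not null-homotopic. After a small isotopy, it meets $c$ at most once and $\alpha$ at most $n-1$ times. If it bounds a M\"obius band, we replace it by the core, which satisfies the same bounds. Repeating this, we get a walk from $c$ to $\alpha$ along which the intersection number with $\alpha$ does not increase.

Given $\eta > 0$, we can find a curve $c$ with $i(c,x) < \eta$, by closing up a leaf of $x$ at its first return to a short transverse arc, and passing to the core of a M\"obius band if necessary. For all curves $\alpha$ close enough to $x$, we then have $i(c, \alpha) < \eta \, \ell(\alpha)$. Every curve $c'$ of the walk from $c$ to $\alpha$ satisfies
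\[
\frac{i(c', \alpha)}{\ell(c') \, \ell(\alpha)} < \frac{\eta}{\operatorname{sys}(N)}.
\]
By Lemma \ref{lem:steps}, we can choose $\eta$, and then $W'$, so that for every curve $\alpha \in W'$, everything within $r$ steps of this walk lies in $W$. Any two curves in $W'$ are joined by concatenating two such walks at $c$, and the first part of the proof gives the path we want.
\end{proof}

\begin{lemma}
\label{lem:fix}
Let $\mu$ be a handle curve or a pair. A mapping class that fixes every two-sided curve not crossing $\mu$ is a product of powers of the Dehn twists about the curves of $\mu$.
\end{lemma}
\begin{proof}
Choose an orienting system $\sigma$ disjoint from $\mu$. The surface $S = N \setminus (\mu \cup \sigma)$ is connected and orientable, with $\chi(S) \leq -5$. The mapping class fixes every curve of $S$. The only curves of $N$ crossing none of these are the curves of $\mu \cup \sigma$, so the mapping class preserves $S$. In this range of Euler characteristic, a homeomorphism of $S$ that fixes every curve is isotopic to the identity \cite{FM, Iva}. So the mapping class is supported in a regular neighbourhood of $\mu \cup \sigma$. The lemma follows, because the mapping class group of the M\"obius band is trivial \cite{Eps}.
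\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We use Lemma \ref{lem:steps} at both $x$ and $h(x)$ throughout.

\emph{Step 1: near $x$, the map $h$ preserves curves and disjointness.} Any two points of a standard sphere are within two steps of each other. So there is an open neighbourhood $U_1 \subset U$ of $x$ with the following property. For $y \in U_1$, the set $Z(y) \cap \Lambda$ and all standard spheres through $y$ lie in $U$, while $Z(h(y)) \cap \Lambda$ and all standard spheres through $h(y)$ lie in $V$. By Corollary \ref{cor:permute}, applied to $h$ and $h^{-1}$, the map $h$ gives a bijection from the flats through $y$ to the flats through $h(y)$. Hence $h(\cV \cap U_1) = \cV \cap h(U_1)$, and $h(L(c)) = L(h(c))$ for $c \in \cV \cap U_1$.

Choose a smaller neighbourhood $U_2$ such that, for $y \in U_2$, we have $Z(y) \cap \Lambda \subset U_1$ and $Z(h(y)) \cap \Lambda \subset h(U_1)$. For such $y$, the set $M(y)$ is defined if and only if $M(h(y))$ is, and $h$ takes one onto the other. Lemma \ref{lem:curves} and the limiting argument in the proof of Theorem \ref{thm:global} now apply without change. They show that $h$ is a bijection from the curves in $U_2$ to the curves in $h(U_2)$, which preserves disjointness in both directions. In particular, for every two-sided curve $\alpha$ close enough to $x$, the map $h$ restricts to an isomorphism from the link of $\alpha$ in $\cT(N)$ to the link of $h(\alpha)$.

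\emph{Step 2: a mapping class for each handle curve.} Let $\alpha$ be a handle curve close to $x$. Its link is $\cT(N \setminus \alpha)$. This graph is not a join, since any two of its vertices are crossed by a third. By Lemma \ref{lem:links}, the link of a separating element of $\cV$ is a join. As $h(\alpha) \in \cV$, the same lemma shows that $h(\alpha)$ is a handle curve. The surfaces $N \setminus \alpha$ and $N \setminus h(\alpha)$ are thus homeomorphic, and non-orientable of genus $g - 2 \geq 5$. By Theorem \ref{thm:ip}, the isomorphism of links is induced by a homeomorphism $\varphi \colon N \setminus \alpha \to N \setminus h(\alpha)$.

We check that $\varphi$ is compatible with regluing. Let $e$ bound a one-holed torus containing $\alpha$. Together with the two copies of $\alpha$, it bounds a pair of pants $P \subset N \setminus \alpha$. Gluing the two copies of $h(\alpha)$ in $\varphi(P)$ produces a one-holed torus or a one-holed Klein bottle, with boundary $h(e)$. In the second case, $h(\alpha)$ would be adjacent to every other vertex of the link of $h(e)$. The link of $e$ has no such vertex, so by Step 1 we are in the first case. Both gluings therefore reverse the boundary orientations induced by the pairs of pants. So after an isotopy, $\varphi$ descends to $N$. We obtain $f_\alpha \in \mcg(N)$ that agrees with $h$ on every two-sided curve not crossing $\alpha$. By Lemma \ref{lem:fix}, the mapping classes with this property form the coset $f_\alpha \langle T_\alpha \rangle$.

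\emph{Step 3: a mapping class for each pair.} Let $\{\alpha, \beta\}$ be a pair close to $x$. By Lemma \ref{lem:fix}, we have $f_\alpha^{-1} f_\beta = T_\alpha^m T_\beta^n$ for some $m$ and $n$. Twists about distinct disjoint two-sided curves form a basis of a free abelian group. So the cosets $f_\alpha \langle T_\alpha \rangle$ and $f_\beta \langle T_\beta \rangle$ meet in exactly one element,
\[
f_{\alpha\beta} = f_\alpha T_\alpha^m = f_\beta T_\beta^{-n}.
\]
If $\{\alpha, \beta, \gamma\}$ is a triple close to $x$, then
\[
f_{\alpha\beta}^{-1} f_{\beta\gamma} \in \langle T_\beta \rangle, \qquad
f_{\beta\gamma}^{-1} f_{\gamma\alpha} \in \langle T_\gamma \rangle, \qquad
f_{\gamma\alpha}^{-1} f_{\alpha\beta} \in \langle T_\alpha \rangle.
\]
The product of these three elements is trivial, and so each of them is trivial. Thus there is a neighbourhood $W$ of $x$ in which every pair receives a mapping class, and adjacent pairs receive the same one.

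\emph{Step 4: conclusion.} Let $W'$ be an open neighbourhood given by Lemma \ref{lem:localpaths}, small enough that $W' \cap \Lambda \subset U$. All pairs with a curve in $W'$ receive the same mapping class $f$. So $h(\alpha) = f(\alpha)$ for every handle curve $\alpha \in W'$. Handle curves are dense in $\Lambda$, and hence $h = f$ on $W' \cap \Lambda$.

Finally, the diameter of $Z(y)$ is an upper semicontinuous function of $y$, so $\cU$ is a $G_\delta$ subset of $\Lambda$. It is invariant and contains the fixed points of pseudo-Anosov maps, so it is dense by Theorem \ref{thm:minimal}. By the Baire category theorem, $\cU \cap h^{-1}(\cU \cap V)$ is dense in $U$. This proves the last assertion.
\end{proof}

\end{document}
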